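\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{General solution of the Sasano system arising from $Sp(n)$ instantons}
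\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Sasano system is a Hamiltonian system of order $2n$ which extends the
sixth Painlev\'e equation and has affine Weyl group symmetry of type
$D^{(1)}_{2n+2}$.
In this paper, we find its general solution.
The tau function is the Fourier series of the Nekrasov partition function of
the $Sp(n)$ gauge theory with $2n+2$ flavors, and it converges for all values
of the independent variable outside $[0,1]$.
This proves a Kyiv formula for the conformal gauge theories with symplectic
or orthogonal gauge group and fundamental matter.
\end{abstract}

\section{Introduction}

The tau function of the sixth Painlev\'e equation ($P_{\rm VI}$) is a Fourier
series of Nekrasov partition functions \cite{NO} of the $SU(2)$ gauge theory
with four flavors.
This is the Kyiv formula, found in \cite{GIL} and proved in \cite{BS,GL,ILT}.
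Its extension to higher unitary groups solves the Fuji-Suzuki-Tsuda system
\cite{GaIL}.
For other groups, a formula of this kind is proposed in \cite{BGT} for
theories without matter, and it is noted there that the counterpart of the
four flavor case is missing.
On the Painlev\'e side, Sasano found an extension of $P_{\rm VI}$ with symmetry
of type $D^{(1)}_{2n+2}$ \cite{S1,S2}.
Fuji and Suzuki derived it from a Drinfeld-Sokolov hierarchy \cite{FS}, and it
is also an isomonodromy equation \cite{FISS}.
As far as we know, no formula for its general solution has been given for
$n\geq2$.
In this paper, we fill both gaps with one formula.

We first write down the Sasano system.
Let $n\geq1$ and $N=2n+2$.
We express its parameters through masses $m=(m_1,\ldots,m_N)\in\C^N$ as
\[
 \alpha_0=1+m_1+m_2,\quad \alpha_j=m_{j+1}-m_j\quad(1\leq j<N),\quad
 \alpha_N=-m_{N-1}-m_N.
\]
With $\delta=s(s-1)\,d/ds$, the system is
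\begin{equation}\label{Sys}
 \delta q_i=\frac{\partial H}{\partial p_i},\quad
 \delta p_i=-\frac{\partial H}{\partial q_i}\quad(i=1,\ldots,n),
\end{equation}
where
\[\begin{split}
 H&=\sum_{i}H_i+\sum_{i<j}2(q_i-s)p_iq_j\{(q_j-1)p_j+\alpha_{2j}\},\\
 H_i&=q_i(q_i-1)(q_i-s)p_i^2-\{(\beta_{i,1}-1)q_i(q_i-1)
 +\beta_{i,3}q_i(q_i-s)\\
 &\quad+\beta_{i,4}(q_i-1)(q_i-s)\}p_i+\alpha_{2i}(\alpha_{2i}+\beta_{i,0})q_i,
\end{split}\]
and
\[\begin{split}
 &\beta_{i,0}=\alpha_1+\sum_{j=1}^{i-1}(2\alpha_{2j}+\alpha_{2j+1}),\quad
 \beta_{i,1}=\alpha_0+\sum_{j=1}^{i-1}\alpha_{2j+1},\\
 &\beta_{i,3}=\sum_{j=i}^{n-1}(\alpha_{2j+1}+2\alpha_{2j+2})+\alpha_{2n+1},\quad
 \beta_{i,4}=\sum_{j=i}^{n-1}\alpha_{2j+1}+\alpha_{2n+2}.
\end{split}\]
For $n=2$ this is the Hamiltonian $\tilde H$ of \cite{S2}.
(The arXiv version of \cite{FS} has two misprints at this point:
$\beta_{i,3}$ and $\beta_{i,4}$ are interchanged in $H_i$, and the terms
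$2\alpha_{2j}$ of $\beta_{i,0}$ are put in $\beta_{i,1}$.)

We use the universal covering of $\C\setminus[0,1]$ given by
\[
 s=-\frac{(1-\zeta)^2}{4\zeta},\quad \zeta=(-1)^{n+1}z,\quad z=e^t,\quad
 \mathrm{Re}\,t<0.
\]
The constants of integration are $a\in\C^n$ and $\kappa\in(\C^*)^n$.
We call $a$ \emph{nonresonant} if none of $2a_i$, $a_i\pm a_j$ $(i\neq j)$,
$a_i\pm m_f$ is an integer.
We write $a^2=\sum a_i^2$ and $m^2=\sum m_f^2$.
Let $Z(a;\mathfrak{q})$ be the $Sp(n)$ instanton partition function with
masses $m$ at $(\epsilon_1,\epsilon_2)=(1,-1)$.
With the Barnes function $G$, set
\[
 \mathcal{C}(a)=\frac{\prod_{f,i}G(1+m_f+a_i)G(1+m_f-a_i)}
 {\prod_{\alpha}G(1+\alpha(a))},
\]
where $\alpha(a)$ runs over the roots $\pm2a_i$, $\pm a_i\pm a_j$ of $Sp(n)$.
The tau function is
\begin{equation}\label{Tau}
 \tau(m)=(1-z^2)^{\frac18-\frac12m^2}\sum_{\nu\in\Z^n}\kappa^{\nu}\,
 \mathcal{C}(a+\nu)\,(4z)^{(a+\nu)^2}Z(a+\nu;4z).
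\end{equation}
With the unit vectors $e_f\in\C^N$, we form the $2n$ functions
\begin{equation}\label{Data}
 u_f=\frac12+\frac{1}{m_1-m_f}\,\delta\log\frac{\tau(m+e_f)}{\tau(m+e_1)}
 \quad(f=2,\ldots,2n+1),
\end{equation}
and interpolate the values $u(m_f)=u_f$ by a continued fraction
\begin{equation}\label{CF}
 u(y)=q_1+\cfrac{y-m_2}{p_1+\cfrac{y-m_3}{q_2-q_1+\cfrac{y-m_4}
 {p_2+\cdots+\cfrac{y-m_{2n}}{p_n}}}}\,.
\end{equation}

We prove that the series \eqref{Tau} converges for all $\mathrm{Re}\,t<0$
(Theorem \ref{Thm:Det}).
The coefficients of \eqref{CF} solve \eqref{Sys}, and $H-\delta\log\tau(m)$ is
an explicit linear function of $s$ (Theorem \ref{Thm:Main}).
For generic masses, all solutions outside a proper analytic subset arise in
this way (Theorem \ref{Thm:Gen}).

One obstacle is that the poles of the $Sp(n)$ instanton integral are not
classified by Young diagrams.
Nawata and Zhu evaluated the self-dual limit for orthogonal groups and
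conjectured an expression for symplectic groups \cite{NZ}.
We prove a closed formula of a different shape (Theorem \ref{Thm:Inst}).
It turns \eqref{Tau} into a KdV tau function with infinitely many solitons.
The passage from such a determinant to a difference equation follows the idea
of Borodin \cite{Bo}.
Our Lax pair is a deformation of Sklyanin's open spin chain \cite{Sk}.
The autonomous chain was related to these gauge theories in \cite{GM}, and a
symmetric difference Lax pair for $P_{\rm VI}$ is given in \cite{OR}.
For convergence of instanton series of unitary groups, see \cite{ABT,L}.

The plan is the following.
In Section \ref{Sec:Inst}, we evaluate the instanton integral.
In Section \ref{Sec:Tau}, we write the tau function as a determinant.
In Section \ref{Sec:Lax}, we give a $2\times2$ Lax pair for \eqref{Sys}.
In Section \ref{Sec:CP6}, we construct the solutions, and in Section
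\ref{Sec:Gen} we show that they are general.
In Section \ref{Sec:SO}, we treat the orthogonal groups.
The appendices contain the analysis needed in Section \ref{Sec:Inst}.

\section{Instanton partition function}\label{Sec:Inst}

In this section, we recall the $Sp(n)$ instanton integral \cite{MW,NS} and
compute its self-dual limit.

Let $k=2l$ or $2l+1$.
Let $V$ be the list of weights of the vector representation of $O(k)$, namely
$\pm\phi_1,\ldots,\pm\phi_l$, together with $0$ if $k$ is odd.
We set $\epsilon_1=\epsilon+1$, $\epsilon_2=\epsilon-1$ and
\[
 I_k=\frac{\prod_{\alpha}\alpha(\phi)\prod_{w\in\Lambda^2V}(w+2\epsilon)}
 {\prod_{w\in\Sym^2V}(w+\epsilon_1)(w+\epsilon_2)
 \prod_{w\in V}\prod_{i}(w+\epsilon+a_i)(w+\epsilon-a_i)},
\]
where $\alpha$ runs over the roots of $O(k)$.
The $k$-instanton partition function is
\begin{equation}\label{Int}
 Z_k=\oint\prod_{f=1}^N\prod_{w\in V}(m_f+w)\,d\lambda,\quad
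 d\lambda=\frac{(-1)^l}{2^{k-l}\,l!}\,I_k\prod_{j=1}^l\frac{d\phi_j}{2\pi\ii}.
\end{equation}
Here $a$ is real and $\epsilon=\ii\vep/2$ with $\vep>0$.
The variables $\phi_1,\ldots,\phi_l$ are integrated in turn along the real
axis, and each contour is closed in the upper half plane.
(We shift the contours by generic small multiples of $\epsilon$, so that no
pole of an individual term lies on them.)
The result is rational in $\epsilon,a$ and polynomial in $m$.
We shall see that it has no pole along $\epsilon=0$, and we define
$Z(a;\mathfrak{q})=\sum_{k\geq0}Z_k|_{\epsilon=0}\,\mathfrak{q}^k$.

Let $a$ be nonresonant, $\N=\{0,1,2,\ldots\}$ and
\[
 \cX=\hf\Z_{>0}\cup\bigcup_{i,\pm}(\pm a_i+\hf+\N),\quad
 \Sigma=\cX\cup\{0\}\cup(-\cX).
\]
For a finite set $X\subset\cX$, we define its charge $\nu(X)\in\Z^n$ and a
weight by
\[
 \nu_i(X)=|X\cap(a_i+\hf+\N)|-|X\cap(-a_i+\hf+\N)|,\quad
 \Delta(X)=\prod_{\{\xi,\eta\}\subset X}
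 \left(\frac{\xi-\eta}{\xi+\eta}\right)^2.
\]
We also set $\mu_f=m_f+\hf$ and
\[
 g(x)=\frac{4^x\prod_f\Gamma(x+\mu_f)}
 {\Gamma(2x+1)\prod_{i,\pm}\Gamma(x+\hf\pm a_i)},\quad
 r(\xi)=\Res_{x=\xi}\frac{g(x)}{g(-x)}\quad(\xi\in\cX).
\]
We call the masses \emph{generic} if none of $2m_f$, $m_f\pm m_{f'}$
$(f\neq f')$ is an integer.
For generic masses, $g$ has simple zeros exactly on $-\cX$.
For $2\xi\in\Z$, the residue $r(\xi)$ is a polynomial in $m$, and we use this
polynomial for all $m$.

We regard a list of weights $w$ as the element $\sum[w]$ of the group ring
$\Z[\C]$.
Let $Y^{(2)}$ be the image of $Y$ under $[w]\mapsto[2w]$, and set
\[
 \theta=[\hf]-[-\hf],\quad \rho=[\hf]+[-\hf],\quad
 W=\sum_i([a_i]+[-a_i]),\quad M=\sum_f[m_f].
\]
Denote by $\Gamma^*(u)$ and $G^*(u)$ the first nonzero Laurent coefficients of
$\Gamma$ and $G$ at $u$.
We define a homomorphism $\eu:\theta^{-2}\Z[\C]\to\C^*$ by
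$\eu([u]/\theta^2)=G^*(u+1)$.
The functional equations give $\eu([u]/\theta)=\Gamma^*(u+\hf)$,
$\eu([u])=u$ for $u\neq0$, and $\eu([0])=1$.
Finally, we set
\begin{equation}\label{Tan}\begin{split}
 \cT&=([1]+[-1])\Sym^2V-2\Lambda^2V+WV
 =\hf(\theta V)^2+\hf\rho^2V^{(2)}+WV,\\
 \Xi_X&=\sum_{\xi\in X}([\xi]-[-\xi]).
\end{split}\end{equation}
The next lemma is proved in Appendices \ref{Sec:Lim} and \ref{Sec:Loc}.

\begin{lem}\label{Lem:Lim}
Let $1,a_1,\ldots,a_n$ be real and linearly independent over $\mathbb{Q}$.
As $\vep\to0$, the measure $d\lambda$ on $\R^l$ converges, against bounded
continuous functions, to a measure with finite support.
The support consists of the points where $\theta V=\Xi_X$ for some $X$ with
$\nu(X)=0$ and $\sum_{\xi\in X}2\xi=k$.
The points belonging to $X$ have total mass
$2^{-|X\cap\frac12\Z|}\,\eu(\cT)^{-1}$.
\end{lem}

To compute these masses, we put
$\mathcal{F}(Y)=\theta^{-2}\{\hf(Y^2+Y^{(2)})-MY\}$.
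For $X$ of any charge, we define
\[
 \cT_X=\mathcal{F}(W+\theta\,\Xi_X)-\mathcal{F}(W)
 =\hf\Xi_X^2+\frac{\rho\,\Xi_X^{(2)}}{2\theta}+\frac{(W-M)\Xi_X}{\theta}.
\]
If $\theta V=\Xi_X$, then $\cT_X=\cT-MV$.
Expanding, we have
\[\begin{split}
 \cT_X&=\sum_{\{\xi,\eta\}\subset X}
 ([\xi+\eta]+[-\xi-\eta]-[\xi-\eta]-[\eta-\xi])\\
 &\quad+\sum_{\xi\in X}\left\{
 \frac{[2\xi+\hf]-[-2\xi-\hf]+(W-M)([\xi]-[-\xi])}{\theta}-[0]\right\}.
\end{split}\]
Hence, for generic masses,
\[
 \eu(\cT_X)^{-1}=\Delta(X)\prod_{\xi\in X}\left\{
 \frac{\Gamma^*(-2\xi)}{\Gamma(2\xi+1)}
 \prod_{i,\pm}\frac{\Gamma^*(\hf\pm a_i-\xi)}{\Gamma(\hf\pm a_i+\xi)}
 \prod_f\frac{\Gamma(\mu_f+\xi)}{\Gamma(\mu_f-\xi)}\right\}.
\]
For each $\xi$, exactly one starred factor is at a pole.
Its residue with respect to $\xi$ is $-\hf\Gamma^*$ if $2\xi\in\Z$, and
$-\Gamma^*$ otherwise.
Using $\Gamma(1-2x)=-2x\Gamma(-2x)$, we obtain
\begin{equation}\label{Weight}
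 2^{-|X\cap\frac12\Z|}\,\eu(\cT_X)^{-1}
 =\Delta(X)\prod_{\xi\in X}\frac{r(\xi)}{2\xi\cdot4^{2\xi}}.
\end{equation}

\begin{thm}\label{Thm:Inst}
The functions $Z_k$ have no pole along $\epsilon=0$, and
\[
 Z(a;4z)=\sum_{\nu(X)=0}\Delta(X)\prod_{\xi\in X}\frac{r(\xi)z^{2\xi}}{2\xi}.
\]
\end{thm}
\begin{proof}
Both sides have rational coefficients, so we may take $a$ as in Lemma
\ref{Lem:Lim} and $m$ generic.
Let $J(\eta,\epsilon)=\oint e^{\ii\eta\cdot\phi}d\lambda$.
This is a finite sum of exponentials, with coefficients polynomial in $\eta$
and rational in $\epsilon$.
Its Laurent coefficients at $\epsilon=0$ are entire in $\eta$.

For $0<\eta_1\ll\cdots\ll\eta_l$, Jordan's lemma applies at every step, so $J$
equals the convergent integral over $\R^l$.
By Lemma \ref{Lem:Lim}, it has a limit as $\vep\to0$.
The polar part of $J$ thus vanishes on an open set of real $\eta$, hence
identically, and $J(\eta,0)$ is the Fourier transform of the limit measure.
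The mass factor in \eqref{Int} is inserted by differentiating $J$ at $\eta=0$.
At a point of the support it equals $\eu(MV)$, so \eqref{Weight} gives the
formula.
\end{proof}

\section{Tau function}\label{Sec:Tau}

In this section, we identify \eqref{Tau} with a Fredholm determinant and study
the associated wave function.

Define $\kappa(x)$ on $\Sigma$ to be $1$ on $\hf\Z$ and $\kappa_i^{\pm1}$ on
$\pm a_i+\hf+\Z$.
It satisfies $\kappa(x+1)=\kappa(x)=\kappa(-x)^{-1}$.
We set $\omega(\xi)=\kappa(\xi)r(\xi)z^{2\xi}$ and
\begin{equation}\label{Det}
 D=D(m)=\sum_{X\subset\cX}\Delta(X)\prod_{\xi\in X}\frac{\omega(\xi)}{2\xi}
 =\det\left(1+\Bigl(\frac{\omega(\eta)}{\xi+\eta}\Bigr)_{\xi,\eta\in\cX}\right).
\end{equation}
The second equality is Cauchy's determinant formula.
By the reflection formula and Stirling's formula, $r(\xi)$ grows at most
polynomially, locally uniformly in the parameters.
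So $\omega(\xi)$ decays exponentially when $|z|<1$.
Since $|\xi+\eta|$ is bounded below, Hadamard's inequality shows that
\eqref{Det} converges absolutely and locally uniformly.

\begin{thm}\label{Thm:Det}
For nonresonant $a$, the series \eqref{Tau} converges absolutely for
$\mathrm{Re}\,t<0$, and
\[
 \tau(m)=\mathcal{C}(a)(4z)^{a^2}(1-z^2)^{\frac18-\frac12m^2}D(m).
\]
In particular, $Z(a;\mathfrak{q})$ converges for $|\mathfrak{q}|<4$.
\end{thm}
\begin{proof}
By continuity we may assume that $m$ is generic.
A set $X$ defines a Maya diagram on each $a_i+\hf+\Z$.
A point $x\in a_i+\hf+\N$ is occupied if $x\in X$, and a point
$x\in a_i-\hf-\N$ is occupied if $-x\notin X$.
These diagrams have charges $\nu=\nu(X)$.
Describing the same diagrams relative to $a+\nu$, and keeping $X\cap\hf\Z$
unchanged, we get a set $X'$ of charge zero for the parameter $a+\nu$.
For fixed $\nu$, the map $X\mapsto X'$ is bijective.

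Since $\theta[x]=[x+\hf]-[x-\hf]$, the element $Y=W+\theta\,\Xi_X$ is the same
for $(a,X)$ and $(a+\nu,X')$.
The homomorphism $[w]\mapsto w^2/2$ of additive groups sends $Y$ to
\[
 a^2+\sum_{\xi\in X}2\xi=(a+\nu)^2+\sum_{\xi\in X'}2\xi.
\]
Also $\eu(\mathcal{F}(W))^{-1}=\mathcal{C}(a)$, and therefore
\[
 \mathcal{C}(a)\eu(\cT_X)^{-1}=\eu(\mathcal{F}(Y))^{-1}
 =\mathcal{C}(a+\nu)\eu(\cT_{X'})^{-1}.
\]
By \eqref{Weight} and Theorem \ref{Thm:Inst}, the part of charge $\nu$ of
$\mathcal{C}(a)(4z)^{a^2}D$ is the $\nu$-th term of the sum in \eqref{Tau}.
\end{proof}

For the rest of this section the masses are generic.
Consider the equation
\begin{equation}\label{Chi}
 \chi(x)=1-\sum_{\xi\in\cX}\frac{\omega(\xi)\chi(\xi)}{x+\xi}.
\end{equation}
Its restriction to $x\in\cX$ is a linear system with determinant $D$.
It has a unique bounded solution if $D\neq0$.
If $D=0$, the homogeneous system has a nonzero bounded solution.
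Suppose that $D\neq0$.
The identity
\[
 \frac{x-\xi}{x+\eta}\cdot\frac{1}{\xi+\eta}=\frac{1}{\xi+\eta}-\frac{1}{x+\eta}
\]
shows that replacing $\omega(\xi)$ by $\omega(\xi)(x-\xi)/(x+\xi)$ multiplies
$D$ by $\chi(x)$.
For $x=-\mu_f$ this replacement is the shift $m\mapsto m+e_f$.
Taking $x=-\mu_f$ and $x\to\infty$, we obtain
\begin{equation}\label{Sato}
 \chi(-\mu_f)=\frac{D(m+e_f)}{D(m)},\quad
 \chi(x)=1+\frac{\chi_1}{x}+\cdots,\quad \chi_1=-\partial_t\log D.
\end{equation}
Unless stated otherwise, expansions at $x=\infty$ are asymptotic expansions
along the imaginary axis.

We call a meromorphic function \emph{moderate} if it is polynomially bounded
outside arbitrarily small discs around finitely many cosets of $\Z$.
An entire moderate function is a polynomial.
The functions $g^{\pm1}$ and $\chi$ are moderate.
Put $\gamma(x)=\prod_f\Gamma(x+\mu_f)$.
Let $\cW$ be the $\C[x]$-module of rows $(\psi_1,\psi_2)$ such that
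\begin{itemize}
\item[(i)] $z^{-x}\psi_1(x)$ and $z^x\psi_2(x)$ are moderate;
\item[(ii)] $\psi_1(x)/\gamma(x)$ and $\psi_2(x)/\gamma(-x)$ are entire;
\item[(iii)] $\psi_2(x)=\kappa(x)\psi_1(x)$ for $x\in\Sigma$.
\end{itemize}

\begin{lem}\label{Lem:Basis}
Suppose that the rows of a $2\times2$ matrix $\Psi$ belong to $\cW$, and that
$\det\Psi\sim-2xg(x)g(-x)$ as $x\to\ii\infty$.
Then $\det\Psi=-2xg(x)g(-x)$, and the rows form a basis of $\cW$.
\end{lem}
\begin{proof}
The determinant of any two rows in $\cW$ vanishes on $\Sigma$.
Its quotient by $xg(x)g(-x)$ is entire and moderate, hence a polynomial.
Both claims follow, the second by Cramer's rule.
\end{proof}

Let $\psi(x)=g(x)z^x\chi(x)$.
Since $r(\xi)=-g(\xi)/g'(-\xi)$, equation \eqref{Chi} gives
$\psi(-\xi)=\kappa(\xi)\psi(\xi)$ for $\xi\in\cX$.
So the row $(\psi(x),\psi(-x))$ and all its $t$-derivatives belong to $\cW$.
We denote $\partial_t$ by a dot and set
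\[
 \Psi=\begin{pmatrix}\psi(x)&\psi(-x)\\ \dot\psi(x)&\dot\psi(-x)\end{pmatrix},
 \quad E(x)=\diag\bigl(g(x)z^x,\,g(-x)z^{-x}\bigr).
\]
Lemma \ref{Lem:Basis} applies to $\Psi$.
If $D(m+e_f)\neq0$, then the residue of the second column of $\Psi$ at
$x=\mu_f$ is a nonzero multiple of ${}^t(1,v_f)$, where
\begin{equation}\label{vf}
 v_f=-\mu_f+\partial_t\log\frac{D(m+e_f)}{D(m)}.
\end{equation}

\section{Lax pair}\label{Sec:Lax}

In this section, we express \eqref{Sys} as the compatibility condition of a
chain of $2\times2$ linear equations.

Note that $\dot s=(\zeta^{-1}-\zeta)/4$, $\dot s^2=s(s-1)$ and
$\delta=\dot s\,\partial_t$.
We set
\[
 \sA=\begin{pmatrix}\hf&-s\\0&-\hf\end{pmatrix},\quad
 \sB=\begin{pmatrix}-\hf&0\\-1&\hf\end{pmatrix},\quad
 \sC=\begin{pmatrix}-s&s\\-1&s\end{pmatrix},\quad
 \sG=\begin{pmatrix}s-\dot s&s+\dot s\\1&1\end{pmatrix}.
\]
They satisfy $[\sB,\sA]=\sC$, $\tr\sA\sB=s-\hf$ and
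$2\,\delta\sA=\sC-[\sC,\sA]$.
With the Pauli matrices $\sigma_1,\sigma_3$, we have
\begin{equation}\label{Gauge}
 \sG^{-1}\sA\sG=-\hf\sigma_1,\quad
 \sG^{-1}\sB\sG=\hf\sigma_1\diag(\zeta^{-1},\zeta),\quad
 \sG^{-1}\sC\sG=\dot s\,\sigma_3.
\end{equation}
In particular, $\sC$ anticommutes with $\sA$ and $\sB$.
Next, let $c_i=\hf(m_{2i}+m_{2i+1})$ and
\[
 S_i=\begin{pmatrix}q_ip_i+\hf\alpha_{2i}&-q_i(q_ip_i+\alpha_{2i})\\
 p_i&-q_ip_i-\hf\alpha_{2i}\end{pmatrix},\quad S_i^2=\tfrac14\alpha_{2i}^2.
\]
For a traceless matrix $X$, the Hamiltonian $\tr XS_i$ generates the flow
$\delta S_i=[X,S_i]$.
We use
\[\begin{split}
 A_i&=\tr\sA S_i=(q_i-s)p_i+\hf\alpha_{2i},\\
 B_i&=\tr\sB S_i=q_i(q_i-1)p_i+\alpha_{2i}(q_i-\hf),\\
 C_i&=\tr\sC S_i=(q_i^2-2sq_i+s)p_i+\alpha_{2i}(q_i-s),
\end{split}\]
and the sums $A=\sum A_i$, $B=\sum B_i$, $\bar\alpha=\sum\alpha_{2i}$.

\begin{lem}\label{Lem:Ham}
We have
\[
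 H=\cH+\tfrac14\bar\alpha^2+\hf(m_N-m_1)\bar\alpha+s\sum_ic_i\alpha_{2i},
\]
where
\[
 \cH=\sum_iA_iB_i+2\sum_{i<j}A_iB_j-m_1B-m_NA+\sum_ic_iC_i.
\]
\end{lem}
\begin{proof}
Put $\alpha_i^-=\sum_{j<i}\alpha_{2j}$ and $\alpha_i^+=\sum_{j>i}\alpha_{2j}$.
Then
\[\begin{array}{ll}
 \beta_{i,0}=m_{2i}-m_1+\alpha_i^-,&\beta_{i,1}=1+m_1+m_{2i}-\alpha_i^-,\\[4pt]
 \beta_{i,3}=m_N-m_{2i+1}+\alpha_i^+,&\beta_{i,4}=-m_N-m_{2i+1}-\alpha_i^+.
\end{array}\]
The coupling term of $H$ is $2(A_i-\hf\alpha_{2i})(B_j+\hf\alpha_{2j})$.
A comparison of coefficients shows that
\[
 H_i+\alpha_i^+A_i-\alpha_i^-B_i\quad\text{and}\quad
 A_iB_i-m_1B_i-m_NA_i+c_iC_i
\]
differ by a function of $s$.
So $H-\cH$ depends only on $s$, and we evaluate it at $q=p=0$, where $H=0$.
\end{proof}

Throughout the paper we write $y=x-\hf$.
Define
\[
 L_i(y)=y-c_i-S_i,\quad K_0(x)=\mu_1-2x\sA,\quad K_1(y)=m_N+2y\sB.
\]
Note that $\det L_i=(y-m_{2i})(y-m_{2i+1})$.
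We consider the linear system
\begin{align}
 &\Phi_i(x)=L_i(y)\Phi_{i-1}(x)\quad(i=1,\ldots,n),\label{Lax1}\\
 &(\mu_1-x)\Phi_0(-x)\sigma_1=K_0(x)\Phi_0(x),\label{Lax2}\\
 &(m_N+y)\Phi_n(1-x)\sigma_1=K_1(y)\Phi_n(x),\label{Lax3}\\
 &\delta\Phi_i=\{y\sC+U_i+\hf(s-\hf)\}\Phi_i\quad(i=0,\ldots,n),\label{Lax4}
\end{align}
where the $U_i$ are traceless and independent of $x$.

\begin{lem}\label{Lem:Lax}
Assume that $\alpha_{2i}\neq0$ for all $i$.
If generically invertible matrices $\Phi_i$ satisfy
\eqref{Lax1}--\eqref{Lax4}, then
\begin{equation}\label{Ui}
 U_i=\Bigl(2\sum_{j>i}B_j-m_N\Bigr)\sA+\Bigl(2\sum_{j\leq i}A_j-m_1\Bigr)\sB,
\end{equation}
and $q_i,p_i$ solve \eqref{Sys}.
\end{lem}
\begin{proof}
Differentiating \eqref{Lax1} gives
$-\delta S_i=(y\sC+U_i)L_i-L_i(y\sC+U_{i-1})$.
Since $[\sC,S_i]$ anticommutes with $S_i$, this means
\[\begin{split}
 &U_i-U_{i-1}=[\sC,S_i]=2A_i\sB-2B_i\sA,\\
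 &\delta S_i=[\hf(U_{i-1}+U_i)+c_i\sC,\,S_i].
\end{split}\]
Differentiating \eqref{Lax2} and \eqref{Lax3} gives $[U_0,\sA]=-m_1\sC$ and
$[U_n,\sB]=m_N\sC$.
Thus $U_0+m_1\sB\in\C\sA$ and $U_n+m_N\sA\in\C\sB$.
Together with $U_n-U_0=2A\sB-2B\sA$, this forces \eqref{Ui}.
The equation for $\delta S_i$ is then the Hamiltonian flow of $\cH$.
Finally, $(q_i,p_i)\mapsto S_i$ is an embedding when $\alpha_{2i}\neq0$.
\end{proof}

Let $T=L_n\cdots L_1$, and let $\widetilde T$ be its adjugate.
Equations \eqref{Lax1}--\eqref{Lax3} imply the difference equation
\begin{equation}\label{Diff}
 \Phi_0(x-1)=\frac{\mathcal{M}(y)}{\prod_f(y+m_f)}\Phi_0(x),\quad
 \mathcal{M}(y)=K_0(\hf-y)\widetilde T(-y)K_1(y)T(y).
\end{equation}
We shall need the leading terms of $\mathcal{M}$.
The matrix $(-1)^n\widetilde T(-y)K_1(y)T(y)$ is obtained from $K_1$ by the
operations $R\mapsto(y+c_i-S_i)R(y-c_i-S_i)$ for $i=n,\ldots,1$.
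Using $S_i\sB+\sB S_i=B_i$, we find
\begin{equation}\label{Mexp}
 (-1)^n\mathcal{M}=y^{N-1}\{\mu_1+(2y-1)\sA\}
 \Bigl(2\sB+\frac{m_N-2B}{y}+\frac{R_2}{y^2}+\cdots\Bigr),
\end{equation}
where
\[
 R_2=\sum_i\Bigl\{\Bigl(2B_i+4\sum_{j>i}B_j-2m_N\Bigr)S_i+2c_i[S_i,\sB]
 -(m_{2i}^2+m_{2i+1}^2)\sB\Bigr\}.
\]
Put $\bar m=m^2-m_1^2-m_N^2$.
Then $\tr\sA R_2=2(\cH+m_1B)-(s-\hf)\bar m$.
Hence the coefficient of $y^{N-2}$ in $(-1)^n\tr\mathcal{M}$ is
\begin{equation}\label{Trace}
 4\cH-2B-(2s-1)\bar m+2\mu_1m_N.
\end{equation}

\section{Coupled Painlev\'e VI system}\label{Sec:CP6}

In this section, we solve the linear system \eqref{Lax1}--\eqref{Lax4} by means
of $\Psi$.
We assume that $m_1,\ldots,m_{2n+1}$ are distinct and that $a$ is nonresonant.

By Theorem \ref{Thm:Det} and \eqref{vf}, the functions \eqref{Data} are
\begin{equation}\label{uf}
 u_f=s-\dot s\,\frac{v_f-v_1}{m_f-m_1}.
\end{equation}
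Starting from $u_f^{(1)}=u_f$, we define
\begin{equation}\label{Rec}\begin{split}
 &q_i=u^{(i)}_{2i},\quad p_i=\frac{\alpha_{2i}}{u^{(i)}_{2i+1}-q_i},\\
 &u^{(i+1)}_f=q_i+\frac{(m_f-m_{2i+1})(u^{(i)}_f-q_i)}
 {m_f-m_{2i}-p_i(u^{(i)}_f-q_i)}\quad(2i+1<f\leq2n+1).
\end{split}\end{equation}
This is Thiele's algorithm for the continued fraction \eqref{CF}.
It says that $L_i(m_f)$ annihilates ${}^t(u^{(i)}_f,1)$ for $f=2i,2i+1$, and
sends it to a multiple of ${}^t(u_f^{(i+1)},1)$ for larger $f$.

Consider the determinants
\begin{equation}\label{Minor}
 \det\bigl(1,m_f,\ldots,m_f^{i'},\,u_f,u_fm_f,\ldots,u_fm_f^{i-1}\bigr)_{f\in J},
\end{equation}
where $1\leq i\leq n$, $i'\in\{i-1,i\}$, and $J\subset\{2,\ldots,2n+1\}$ has
$i+i'+1$ elements.
If $u_f^{(i)}=q_i$ for some $f>2i$, then the row $(1,-q_i)L_{i-1}\cdots L_1$
gives a linear relation among the columns of one of them, with $i'=i-1$.
If the last denominator in \eqref{Rec} vanishes, then the second row of
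$L_i\cdots L_1$ gives such a relation with $i'=i$.
We call $t$ \emph{regular} if $D(m)$, the $D(m+e_f)$ with $f<N$, and all the
determinants \eqref{Minor} are nonzero at $t$.
At a regular point, \eqref{Rec} is well defined.

\begin{lem}\label{Lem:Reg}
For all $\kappa$ outside a proper analytic subset of $(\C^*)^n$, the regular
points form the complement of a discrete set.
\end{lem}
\begin{proof}
By analyticity it suffices to find one $\kappa$ with one regular point.
Let $z\to0$ with $\lambda_j=\kappa_jz^{2a_j}$ fixed.
Then $D=1+O(z)$, and the terms of order $z$ come from $\xi=\hf$ and
$\xi=\hf\pm a_j$.
By \eqref{Chi} and \eqref{uf},
\[
 u_f\to b_f+\sum_{j=1}^n\left(\frac{b_j^+\lambda_j}{m_f-a_j}
 +\frac{b_j^-\lambda_j^{-1}}{m_f+a_j}\right),
\]
with constants independent of $\lambda$.
Here $b_j^+\neq0$, because $r(\hf+a_j)\neq0$.
In the limit of \eqref{Minor}, the coefficient of $\lambda_1\cdots\lambda_i$ is
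\[
 \pm\prod_{j\leq i}b_j^+\prod_{j<k\leq i}(a_j-a_k)\cdot
 \det\Bigl(1,\ldots,m_f^{i'},\frac{1}{m_f-a_1},\ldots,
 \frac{1}{m_f-a_i}\Bigr)_{f\in J}.
\]
This is nonzero, since a nonzero polynomial of degree at most $i+i'$ cannot
vanish at $i+i'+1$ points.
\end{proof}

Now let the masses be generic and let $t$ be regular.
We set
\[
 P(x)=\begin{pmatrix}s(x-\mu_1)+\dot sv_1&-\dot s\\x-\mu_1&0\end{pmatrix}
 =\frac12\,\sG\begin{pmatrix}x-\mu_1-v_1&1\\x-\mu_1+v_1&-1\end{pmatrix},
\]
and $\Phi_0=P\Psi$, $\Phi_i=L_i\Phi_{i-1}$.
By \eqref{Sato},
\begin{equation}\label{Asym}
 \Phi_i=x^{i+1}\,\sG\,\{1+O(x^{-1})\}E(x),\quad
 \Phi_0=x\,\sG\Bigl(1+\frac{F}{x}+\cdots\Bigr)E(x),
\end{equation}
where $F_{11}=\chi_1-\hf(\mu_1+v_1)$ and $F_{22}=-\chi_1-\hf(\mu_1-v_1)$.

\begin{lem}\label{Lem:Sol}
The matrices $\Phi_i$ satisfy \eqref{Lax1}--\eqref{Lax4}.
\end{lem}
\begin{proof}
Equation \eqref{Lax1} holds by definition.
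Equation \eqref{Lax2} follows from $\Psi(-x)\sigma_1=\Psi(x)$ and
\begin{equation}\label{PK}
 (\mu_1-x)P(-x)=K_0(x)P(x).
\end{equation}

Let $\cW_j\subset\cW$ consist of the rows whose second entry is holomorphic at
$\mu_1,\ldots,\mu_j$.
For $j<N$ it has codimension $j$.
The matrix $P(\mu_f)$ annihilates ${}^t(1,v_f)$ for $f=1$, and sends it to
$(m_f-m_1)\,{}^t(u_f,1)$ for $f>1$.
By \eqref{Rec}, the rows of $\Phi_i$ therefore lie in $\cW_{2i+1}$.
They form a basis, because
\[
 \det(\Phi_i\Psi^{-1})=\dot s\prod_{f\leq2i+1}(x-\mu_f)
\]
has degree $2i+1$.
The rows of $\delta\Phi_i$ also lie in $\cW_{2i+1}$, so
$\delta\Phi_i\cdot\Phi_i^{-1}$ is a polynomial in $x$.
It equals $x\sC+O(1)$ by \eqref{Asym} and \eqref{Gauge}, and its trace is
$\delta\log\dot s=s-\hf$.
This proves \eqref{Lax4}.

The involution $(\psi_1(x),\psi_2(x))\mapsto(\psi_2(1-x),\psi_1(1-x))$
preserves $\cW_N$.
Applying it to $(x-\mu_N)\Phi_n$, we find
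\[
 (m_N+y)\Phi_n(1-x)\sigma_1=K(y)\Phi_n(x)
\]
with a polynomial matrix $K$.
Since $g(x-1)/g(x)\to1$, equations \eqref{Asym} and \eqref{Gauge} give
$K(y)=K(0)+2y\sB$.
Applying the relation twice gives $K(0)^2=m_N^2$.
At $x=\hf$ the two columns of $\Phi_n$ are equal, and $\det\Phi_n$ has a simple
zero.
The first fact shows that $m_N$ is an eigenvalue of $K(0)$, and the second that
$\det K(0)=m_N^2$.
As $m_N\neq0$, we conclude that $K(0)=m_N$.
This proves \eqref{Lax3}.
\end{proof}

It remains to compute the Hamiltonian.
From the form of $P$, the $(2,2)$ entry of $\delta\Phi_0\cdot\Phi_0^{-1}$ is
$s(x-\mu_1)+\dot sv_1$.
Comparing it with \eqref{Lax4} and \eqref{Ui}, we get
$\dot sv_1=\hf m_N-B+\mu_1(s-\hf)$.
It follows that
\[
 \zeta^{-1}F_{11}+\zeta F_{22}=4\dot s\chi_1+2B-m_N.
\]
Write $\Phi_0=\sG YE$.
Then we have
\[
 Y(x)^{-1}Y(x-1)=\frac{x-1}{x}\Bigl\{1+\frac{F}{x^2}+O(x^{-3})\Bigr\},\quad
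 \frac{g(x-1)}{g(x)}=\frac{xy\prod_i(y^2-a_i^2)}{\prod_f(y+m_f)}.
\]
Taking the trace of $\Phi_0(x-1)\Phi_0(x)^{-1}$ in \eqref{Diff}, we obtain
\[\begin{split}
 (-1)^{n+1}\tr\mathcal{M}&=\zeta^{-1}y(y-\hf)\prod_i(y^2-a_i^2)
 +\frac{\zeta\prod_f(y^2-m_f^2)}{y(y+\hf)\prod_i(y^2-a_i^2)}\\
 &\quad+(4\dot s\chi_1+2B-m_N)y^{N-2}+O(y^{N-3}).
\end{split}\]
We compare the coefficient of $y^{N-2}$ with \eqref{Trace}.
The result is
\[
 \cH=\dot s(a^2-\chi_1)+\tfrac14\zeta(m^2-\tfrac14)
 +\tfrac14(2s-1)\bar m-\hf m_1m_N.
\]
By Theorem \ref{Thm:Det} and \eqref{Sato}, the first two terms on the right add
up to $\delta\log\tau(m)$.
We now apply Lemmas \ref{Lem:Ham} and \ref{Lem:Lax}.
The genericity of the masses can then be dropped, since near a regular point
all the functions are holomorphic in $m$.
We arrive at the main result.

\begin{thm}\label{Thm:Main}
Let $m_1,\ldots,m_{2n+1}$ be distinct and let $a$ be nonresonant.
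For all $\kappa$ outside a proper analytic subset of $(\C^*)^n$, the formulas
\eqref{Tau}, \eqref{Data} and \eqref{Rec} define meromorphic functions
$q_i,p_i$ on $\mathrm{Re}\,t<0$.
They solve the Sasano system \eqref{Sys}, and
\[
 H=s(s-1)\frac{d}{ds}\log\tau(m)+s\sum_{i=1}^nm_{2i+1}^2
 +\frac14\Bigl\{\Bigl(m_N-m_1+\sum_{i=1}^n\alpha_{2i}\Bigr)^2-m^2\Bigr\}.
\]
This holds for every $\kappa$ which admits a regular point.
\end{thm}

\begin{rem}
The determinant begins with
\[
 D=1-\frac{2\prod_fm_f}{\prod_i(-a_i^2)}\,z
 +\sum_{i,\pm}\frac{\kappa_i^{\pm1}r(\hf\pm a_i)}{1\pm2a_i}\,z^{1\pm2a_i}+\cdots.
\]
For $n=1$, Theorem \ref{Thm:Main} is a Kyiv formula for $P_{\rm VI}$ in the
$Sp(1)$ coupling $4z$.
The quadratic relation between this coupling and the cross ratio was observed
in {\rm\cite{HKS}}.
\end{rem}

\section{General solution}\label{Sec:Gen}

In this section, we recover $(a,\kappa)$ from the initial values, following
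Birkhoff's treatment of difference equations \cite{Bi}.
The masses are generic.

Fix $t$ and an arbitrary point $(q,p)\in\C^{2n}$, and form the matrix
$\mathcal{M}$.
Let $P_0$ be the matrix $P$ with $v_1$ replaced by $0$; it also satisfies
\eqref{PK}.
Put $Q(x)=T(y)P_0(x)$.
Under $\Phi_0=P_0\boldsymbol{\psi}$, equation \eqref{Diff} for a column vector
becomes
\begin{equation}\label{Diff2}
 \boldsymbol{\psi}(x-1)=\mathcal{A}(x)\boldsymbol{\psi}(x),\quad
 \mathcal{A}(x)=Q(1-x)^{-1}\frac{K_1(y)}{m_N+y}Q(x).
\end{equation}
The matrix $\mathcal{A}$ has at most simple poles, at $y=-m_f$, and
\[
 \mathcal{A}(1-x)\mathcal{A}(x)=1,\quad \mathcal{A}(\hf)=1,\quad
 \det\mathcal{A}=\prod_f\frac{y-m_f}{y+m_f}.
\]

\begin{lem}\label{Lem:Min}
Put $e=\sum_fm_f$.
Equation \eqref{Diff2} has a unique solution with
\[
 \boldsymbol{\psi}(x)=\sqrt{\pi}\,z^xx^{e-\frac12}\;
 {}^t\bigl(1+O(x^{-1}),\ x+O(1)\bigr)
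\]
in right half planes.
It depends holomorphically on $(t,q,p)$.
Moreover, $\boldsymbol{\psi}/\gamma$ is entire and $z^{-x}\boldsymbol{\psi}$ is
moderate.
\end{lem}
\begin{proof}
By \eqref{Mexp} and \eqref{Gauge}, the coefficient of \eqref{Diff} is
conjugated by $\sG$ to
\begin{equation}\label{Lead}
 \diag(z^{-1},z)\Bigl(1-\frac{e+\hf}{x}\Bigr)
 +\frac{\text{an off-diagonal matrix}}{x}+O(x^{-2}).
\end{equation}
As $z^2\neq1$, a gauge transformation $1+X/x$ removes the off-diagonal term.
After division of the unknown by $z^xx^{e+1/2}$, the coefficient becomes
$\mathcal{A}_0(x)=\diag(1,z^2)+O(x^{-2})$.
Since $|z|<1$, the products $\mathcal{A}_0(x+1)\cdots\mathcal{A}_0(x+k)$ are
uniformly bounded in a right half plane.
Their first columns converge to ${}^t(1,0)+O(x^{-1})$.
Any solution tending to ${}^t(1,0)$ equals this limit.
Applying $P_0^{-1}\sG$ gives the stated asymptotics.

Continuation to the left by \eqref{Diff2} creates at most simple poles, on
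$-\mu_f-\N$.
Away from the poles, $z$ times \eqref{Lead} has norm at most $1+C/(1+|x|)$.
A product of $k$ consecutive such factors is bounded by a power of $k$, so
$z^{-x}\boldsymbol{\psi}$ is moderate.
\end{proof}

The vector $\boldsymbol{\psi}(-x)$ also solves \eqref{Diff2}.
We set $\widehat\Psi=(\boldsymbol{\psi}(x),\boldsymbol{\psi}(-x))$.
The function $\det\widehat\Psi/\{\gamma(x)\gamma(-x)\}$ is entire, odd and
$1$-periodic.
By Stirling's formula, its modulus is comparable to
$e^{\pi N|\mathrm{Im}\,x|}$ as $\mathrm{Im}\,x\to\pm\infty$.
It is therefore a nonzero constant times
\begin{equation}\label{Trig}
 \sin2\pi x\prod_{i=1}^n(\cos2\pi x+\cos2\pi a_i).
\end{equation}
This defines the \emph{exponents} $a_i$ of $(t,q,p)$, up to order, signs and
integers.
The coefficients of \eqref{Trig} are holomorphic in $(t,q,p)$.
At a regular point of a solution from Theorem \ref{Thm:Main}, the first column
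of $P_0^{-1}\Phi_0$ is the solution of Lemma \ref{Lem:Min}.
So the exponents of that solution are the given $a_i$.

\begin{thm}\label{Thm:Gen}
Let the masses be generic and let $\mathrm{Re}\,t_0<0$.
There is a proper analytic subset of $\C^{2n}$ such that every solution of
\eqref{Sys} whose value at $t_0$ lies outside it is given by Theorem
\ref{Thm:Main}, for some nonresonant $a$ and some $\kappa\in(\C^*)^n$.
\end{thm}
\begin{proof}
The map \eqref{Rec} from $(u_f)$ to $(q,p)$ is birational.
Its inverse is given by $T(m_f)\,{}^t(u_f,1)=0$.
So for $(q,p)$ outside a proper algebraic subset $\mathcal{E}$, the kernel of
$T(m_f)$ is spanned by a vector ${}^t(\widehat u_f,1)$, the determinants
\eqref{Minor} for the $\widehat u_f$ are nonzero, and \eqref{Rec} returns
$(q,p)$.
Suppose that $(q,p)\notin\mathcal{E}$ and that the exponents $a$ of $(t,q,p)$
are nonresonant.
We show that a solution from Theorem \ref{Thm:Main} passes through this point.

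The matrix $\mathcal{A}$ is invertible on $\Sigma$, so $\boldsymbol{\psi}$ does
not vanish there, whereas $\det\widehat\Psi$ does.
Hence $\boldsymbol{\psi}(-x)=\kappa(x)\boldsymbol{\psi}(x)$ on $\Sigma$, with
$\kappa(x+1)=\kappa(x)=\kappa(-x)^{-1}$.
We have $\kappa(0)=1$, and $\kappa(\hf)=1$ because $\mathcal{A}(\hf)=1$.
This defines $\kappa\in(\C^*)^n$.
Since $g(x)\sim\sqrt{\pi}\,x^{e-1/2}$, Lemma \ref{Lem:Basis} shows that the
rows of $\widehat\Psi$ form a basis of the module $\cW$ for $(a,\kappa)$.

The rows of $\widehat\Psi E^{-1}$ have leading terms $(1,1)$ and $(x,-x)$.
So no nonzero row in $\cW E^{-1}$ tends to zero, and the bounded ones are
multiples of the first row.
If $D$ vanished, a homogeneous solution of \eqref{Chi} would give a nonzero row
tending to zero.
Thus $D\neq0$, and $\boldsymbol{\psi}={}^t(\psi,\dot\psi-c\psi)$ for a constant
$c$.

For $f<N$, the residue of $\boldsymbol{\psi}$ at $-\mu_f$ is nonzero, since
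$\det\widehat\Psi$ has a pole there.
It is annihilated by $Q(\mu_f)$, as we see from \eqref{Diff2} at $x=1-\mu_f$.
For $f=1$ this gives $\chi(-\mu_1)\neq0$ and $c=v_1$.
For $f>1$ it gives $\chi(-\mu_f)\neq0$ and, by \eqref{uf},
$u_f=\widehat u_f$.
So $t$ is regular for $(a,\kappa)$, and the corresponding solution takes the
value $(q,p)$ at $t$.

It remains to bound the set $\mathcal{R}$ of points $(t,q,p)$ with resonant
exponents.
It is analytic, and it is proper by Theorem \ref{Thm:Main}.
We have just shown that the solutions from Theorem \ref{Thm:Main} fill a dense
open set.
The coefficients of \eqref{Trig} are constant along them, hence are first
integrals of \eqref{Sys} everywhere.
So $\mathcal{R}$ is invariant under the flow.
If it contained the whole fiber $t=t_0$, it would contain an open set, which is
impossible.
\end{proof}

\begin{rem}
The proof shows that the solution determines $(a,\kappa)$ up to permutations,
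the changes $(a_i,\kappa_i)\mapsto(-a_i,\kappa_i^{-1})$, and integer shifts of
the $a_i$.
Solutions with resonant exponents are not treated here.
\end{rem}

\section{Orthogonal groups}\label{Sec:SO}

In this section, we specialize the masses so as to obtain the group
$SO(2n+j)$, $j=0,1$, with $N'=2n-2+j$ vector hypermultiplets.
This device is known as freezing; see \cite{KLNY}.

The $l$-instanton partition function $Z_l^{SO}$ \cite{MW,NS} is obtained from
\eqref{Int} with $k=2l$ by the following changes.
We use the roots of $Sp(l)$, interchange $\Sym^2V$ and $\Lambda^2V$, keep only
the masses $m_1,\ldots,m_{N'}$, and divide by $\prod_{w\in V}(w+\epsilon)^j$.
These changes multiply $I_{2l}$ by
\[
 \prod_{i=1}^l256\,(-\phi_i^2)(\epsilon^2-\phi_i^2)^{1-j}
 (\tfrac14\epsilon_1^2-\phi_i^2)(\tfrac14\epsilon_2^2-\phi_i^2).
\]
This is $256^l$ times the factor of $4-j$ additional masses.
At $\epsilon=0$ they are
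\begin{equation}\label{Frozen}
 (m_{N'+1},\ldots,m_N)=(\hf,-\hf,0,0)\quad(j=0),\qquad
 (\hf,-\hf,0)\quad(j=1).
\end{equation}
A zero mass kills $Z_k$ for odd $k$.
Hence $Z(a;4z)=Z^{SO}(a;z^2/16)$, where
$Z^{SO}(a;\mathfrak{q})=\sum_lZ^{SO}_l|_{\epsilon=0}\,\mathfrak{q}^l$.

Define $\mathcal{C}^{SO}$ in the same way as $\mathcal{C}$, with the masses
$m_1,\ldots,m_{N'}$ and the roots of $SO(2n+j)$.
The duplication formula
\[
 G(2x)=\mathrm{const}\cdot2^{2x^2-3x}\pi^{-x}G(x)G(x+\hf)^2G(x+1)
\]
gives $\mathcal{C}(a)=\mathrm{const}\cdot16^{-a^2}\mathcal{C}^{SO}(a)$.
Theorems \ref{Thm:Det} and \ref{Thm:Main} now imply the following.

\begin{cor}
Let $m_1,\ldots,m_{N'}$ be distinct and different from $0,\pm\hf$, and let $a$
be nonresonant.
Then the series
\[
 (1-z^2)^{\frac18-\frac12m^2}\sum_{\nu\in\Z^n}\kappa^{\nu}\,
 \mathcal{C}^{SO}(a+\nu)\Bigl(\frac{z}{4}\Bigr)^{(a+\nu)^2}
 Z^{SO}\Bigl(a+\nu;\frac{z^2}{16}\Bigr)
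\]
converges for $\mathrm{Re}\,t<0$.
For generic $\kappa$, it is the tau function of a solution of \eqref{Sys} with
the masses \eqref{Frozen}.
\end{cor}

\appendix

\section{Self-dual limit}\label{Sec:Lim}

In this appendix, we show that $d\lambda$ concentrates on the points described
in Lemma \ref{Lem:Lim}.

Write $I_k=(2\epsilon)^lF$.
Then $F$ is a product of factors $(\ell(\phi)+c\epsilon)^{\pm1}$, where the
$\ell$ are real affine functions and $c=1$ in the denominator.
A \emph{flat} is a nonempty intersection of hyperplanes $\ell=0$; we include
$\R^l$ itself.
For a flat $L$, let $F_L$ be the product of the factors with $\ell|_L=0$.
It is homogeneous in $\epsilon$ and the coordinates normal to $L$, and we
denote its degree by $-d(L)$.

\begin{lem}\label{Lem:Count}
We have $d(L)\leq2\operatorname{codim}L$.
The flats with $d(L)=2l$ are the points at which $\theta V=\Xi_X$ with
$\nu(X)=0$.
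\end{lem}
\begin{proof}
Take a generic point of $L$.
Then $d(L)-2l$ is the multiplicity of $[0]$ in $\cT$.
Let $v(w)$ be the multiplicity of $[w]$ in $V$.
We have $\theta V=\sum b(x)[x]$, where $b(x)=v(x-\hf)-v(x+\hf)$ is an odd
function.
By \eqref{Tan} and telescoping,
\[\begin{split}
 d(L)-2l&=-\hf\sum_xb(x)^2+v(0)+v(\hf)+\sum_{i,\pm}v(\pm a_i)\\
 &=\sum_{x\in\cX}b(x)\{1-b(x)\}-\hf\sum_{x\notin\Sigma}b(x)^2.
\end{split}\]
The first sum in the last line is nonpositive.

The linear parts of the $\ell$ are multiples of $\phi_i$ or $\phi_i\pm\phi_j$.
So each of the $\dim L$ free parameters of $L$ translates its own group of
weights, and their negatives in the opposite direction.
At a generic point, $b$ is thus nonzero on $2\dim L$ distinct cosets of $\Z$
outside $\Sigma$.
On each coset the values of $b$ sum to zero, so $\sum b^2\geq2$ there.
Hence $d(L)-2l\leq-2\dim L$.

We have $d(L)=2l$ exactly when $b$ vanishes outside $\Sigma$ and takes the
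values $0,1$ on $\cX$, that is, when $\theta V=\Xi_X$.
The equality $v(a_i)=v(-a_i)$ means that $\nu_i(X)=0$.
Conversely, if $\nu(X)=0$, then $\Xi_X/\theta$ is a symmetric list of
$\sum2\xi$ weights.
\end{proof}

Choose $\varrho>0$ so small that, at any point of $\R^l$, the functions with
$|\ell|<\varrho$ have a common zero.
Their common zero set is a flat $L$, and this cuts $\R^l$ into finitely many
pieces $U_L$.
Each $U_L$ lies within a bounded distance of $L$.
On it we have, uniformly for $\vep\leq1$,
\begin{equation}\label{Bound}
 |F|\leq C|F_L|\prod_j(1+|\phi_j|)^{-2}.
\end{equation}
Indeed, the factors with linear part proportional to $\phi_i\pm\phi_j$ occur
equally often in the numerator and the denominator.
For the linear part $\phi_j$, the denominator has at least four more.

We claim that, for a flat of codimension $c$, the integral of $|F_L|$ over the
unit ball of the normal space is $O(\vep^{-c})$.
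We use induction on $c$, the case $c=0$ being trivial.
Cut the shell $1\leq|\phi|\leq2$ into pieces as above.
Only flats strictly containing $L$ occur, so the shell contributes
$O(\vep^{1-c})$.
By homogeneity, the shell $R\leq|\phi|\leq2R$ with $R\geq\vep$ contributes
\begin{equation}\label{Shell}
 O\bigl(\vep^{-c}\cdot\vep R^{2c-d(L)-1}\bigr),
\end{equation}
and the ball $|\phi|\leq\vep$ contributes $O(\vep^{c-d(L)})$.
Summing over dyadic $R$ and using Lemma \ref{Lem:Count} proves the claim.
The same sum is $o(\vep^{-c})$ if $d(L)<2c$.

By \eqref{Bound}, the integral of $\vep^l|F|$ over $U_L$ therefore tends to
zero unless $L$ is a point $\phi^0$ with $d(L)=2l$.
For such a point, \eqref{Shell} shows that the region $|\phi-\phi^0|>R\vep$
contributes $O(1/R)$.
In the remaining region we substitute $\phi=\phi^0+\vep y$.
The quotient $F/F_L$ tends to $\eu(\cT)^{-1}$.
Thus the limit mass is $\eu(\cT)^{-1}$ times an absolutely convergent integral
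of $F_L$ over $y\in\R^l$.

\section{Local integrals}\label{Sec:Loc}

In this appendix, we show that these integrals, summed over the points
belonging to $X$, equal $2^{-|X\cap\frac12\Z|}=2^{-v(0)-v(1/2)}$.

The points form one orbit of the Weyl group.
We choose a representative whose coordinates lie in $\hf\N$ or in the cosets
$a_i+\Z$, and divide by the order of its stabilizer.
The factors of $F_L$ come in pairs
$(c\epsilon+\ell)(c\epsilon-\ell)=-\vep^2\{c^2/4+\ell(y)^2\}$.
Their signs and powers of $\vep$ cancel those of
$(-2\epsilon)^l\prod d\phi_j/2\pi\ii$.
The resulting integral is described as follows, where $y_{ij}=y_i-y_j$.

Each value $w\neq0$ of the coordinates carries $v=v(w)$ variables, with the
measure
\[
 d\sigma_v=\frac{1}{v!}\prod_{i<j}y_{ij}^2(1+y_{ij}^2)\prod_i\frac{dy_i}{2\pi}.
\]
The groups at $w$ and $w+1$ are coupled by
$K(y,y')=\prod_{i,j}\{(y_i-y_j')^2+\frac14\}^{-1}$.
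The group at $a_i$ has the additional factor $\prod_j(y_j^2+\frac14)^{-1}$.
The group at $\hf$ has the additional factor
$\prod_{i\leq j}\{(y_i+y_j)^2+\frac14\}^{-1}$.
The group at $0$ has $h=\lfloor v/2\rfloor$ variables, where $v=v(0)$, and the
measure
\[
 \frac{1}{2^{v-h}h!}\prod_{\alpha>0}\alpha(y)^2\{1+\alpha(y)^2\}
 \prod_j\frac{dy_j}{2\pi},
\]
with the positive roots of $O(v)$.
It enters $K$ through the $v$ weights of the vector representation.
As we move away from $a_i$, $\hf$ or $0$, the number $v(w)$ drops by $0$ or $1$
at each step.

Let $\lambda_1,\ldots,\lambda_v$ and $\lambda_1',\ldots,\lambda_v'$ have
positive real parts, and let $v'=v$ or $v-1$.
Then
\begin{equation}\label{Dixon}
 \int_{\R^{v'}}\prod_{j<k}y_{jk}^2\prod_{j=1}^{v'}
 \frac{dy_j}{2\pi\prod_i(\lambda_i-\ii y_j)(\lambda_i'+\ii y_j)}
 =\frac{v'!\,\{\sum_i(\lambda_i+\lambda_i')\}^{v-v'}}
 {\prod_{i,j}(\lambda_i+\lambda_j')}.
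\end{equation}
To see this, take residues at $\ii y_j=\lambda_i$.
For $v'=v$, the $v!$ terms are equal and give the result.
For $v'=v-1$, use the identity
\[
 \sum_k\frac{\prod_j(\lambda_k+\lambda_j')}{\prod_{i\neq k}(\lambda_k-\lambda_i)}
 =\sum_i(\lambda_i+\lambda_i').
\]
Put $R_v(y)=v!\prod_{i<j}(1+y_{ij}^2)^{-1}$.
Formula \eqref{Dixon} with $\lambda_i=\hf+\ii y_i$ and $\lambda_i'=\hf-\ii y_i$
gives
\begin{equation}\label{Tail}
 \int K(y,y')R_{v'}(y')\,d\sigma_{v'}(y')=R_v(y)\quad(v'=v,\,v-1).
\end{equation}
So each chain of groups can be integrated from its far end, and it leaves a
factor $R_v$.
Three integrals remain.

At $a_i$ two chains meet, and we need $\mathcal{I}_v(\hf)$, where
\[
 \mathcal{I}_v(b)=\int R_v^2\prod_j(y_j^2+b^2)^{-1}d\sigma_v.
\]
As in Anderson's method \cite{A}, we replace one factor $R_v$ by \eqref{Tail}
with $v'=v-1$, and integrate over $y$ by \eqref{Dixon}.
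This gives $\mathcal{I}_v(b)=\frac{v}{2b}\mathcal{I}_{v-1}(b+\hf)$, whence
$\mathcal{I}_v(\hf)=1$.

For the other two we use de Bruijn's formula \cite{dB}, combined with Schur's
Pfaffian.
For $\mathrm{Re}\,u_i>0$ it reads
\[
 \Pi(u):=\prod_{i=1}^v\frac{1}{u_i}\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}
 =\int_{\R_{>0}^v}\sgn(t)\,e^{-u\cdot t}dt,\quad
 \sgn(t)=\prod_{i<j}\sgn(t_j-t_i).
\]
At $\hf$, the integrand is $4^{-v}|\Pi(u)|^2$ with $u_j=\frac14+\ii y_j$.
By Plancherel's theorem, the integral equals
$4^{-v}\int e^{-\sum t_j/2}dt=2^{-v}$.

At $0$, the integral is
\[
 \frac{v!}{2^{v-h}h!}\int\prod_{\alpha>0}\frac{\alpha(y)^2}{1+\alpha(y)^2}
 \prod_{j=1}^h\frac{dy_j}{2\pi(1+4y_j^2)}.
\]
Set $u_{2j-1}=\hf+\ii y_j$ and $u_{2j}=\hf-\ii y_j$, and also $u_v=\hf$ if $v$
is odd.
The integrand is then $2^{-v}\Pi(u)/\prod_j2\ii y_j$.
We insert de Bruijn's formula and integrate over $y_j$ by Dirichlet's integral,
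which gives $\frac14\sgn(t_{2j}-t_{2j-1})$.
The exchange of integrals is allowed because truncated Dirichlet integrals are
uniformly bounded.
The mean of $\sgn(t)\prod_j\sgn(t_{2j}-t_{2j-1})$ over the orderings of $t$ is
$2^hh!/v!$, since the Pfaffian with all upper entries $1$ equals $1$.
The integral at $0$ is therefore
\[
 \frac{v!}{2^{v-h}h!}\cdot2^{-v}\cdot4^{-h}\cdot\frac{2^hh!}{v!}\cdot2^v=2^{-v}.
\]
This completes the proof of Lemma \ref{Lem:Lim}.

\begin{thebibliography}{KLNY}
\bibitem[A]{A}
 G. W. Anderson,
 A short proof of Selberg's generalized beta formula,
 Forum Math. \textbf{3} (1991), 415--417.
\bibitem[ABT]{ABT}
 P. Arnaudo, G. Bonelli and A. Tanzini,
 On the convergence of Nekrasov functions,
 arXiv:2212.06741.
\bibitem[BGT]{BGT}
 G. Bonelli, F. Globlek and A. Tanzini,
 $tt^*$ Toda equations for surface defects in $\mathcal{N}=2$ SYM and instanton
 counting for classical Lie groups,
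 arXiv:2206.13212.
\bibitem[Bi]{Bi}
 G. D. Birkhoff,
 General theory of linear difference equations,
 Trans. Amer. Math. Soc. \textbf{12} (1911), 243--284.
\bibitem[Bo]{Bo}
 A. Borodin,
 Discrete gap probabilities and discrete Painlev\'e equations,
 Duke Math. J. \textbf{117} (2003), 489--542.
\bibitem[BS]{BS}
 M. Bershtein and A. Shchechkin,
 Bilinear equations on Painlev\'e $\tau$ functions from CFT,
 Comm. Math. Phys. \textbf{339} (2015), 1021--1061.
\bibitem[dB]{dB}
 N. G. de Bruijn,
 On some multiple integrals involving determinants,
 J. Indian Math. Soc. \textbf{19} (1955), 133--151.
\bibitem[FISS]{FISS}
 K. Fuji, K. Inoue, K. Shinomiya and T. Suzuki,
 Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ and monodromy
 preserving deformation,
 arXiv:1011.0276.
\bibitem[FS]{FS}
 K. Fuji and T. Suzuki,
 Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ arising from
 integrable hierarchy,
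 arXiv preprint (2007).
\bibitem[GaIL]{GaIL}
 P. Gavrylenko, N. Iorgov and O. Lisovyy,
 On solutions of the Fuji-Suzuki-Tsuda system,
 SIGMA \textbf{14} (2018), 123.
\bibitem[GIL]{GIL}
 O. Gamayun, N. Iorgov and O. Lisovyy,
 Conformal field theory of Painlev\'e VI,
 JHEP \textbf{10} (2012), 038.
\bibitem[GL]{GL}
 P. Gavrylenko and O. Lisovyy,
 Fredholm determinant and Nekrasov sum representations of isomonodromic tau
 functions,
 arXiv:1608.00958.
\bibitem[GM]{GM}
 A. Gorsky and A. Mironov,
 Solutions to the reflection equation and integrable systems for $N=2$ SQCD
 with classical groups,
 Nucl. Phys. B \textbf{550} (1999), 513--530.
\bibitem[HKS]{HKS}
 L. Hollands, C. A. Keller and J. Song,
 From SO/Sp instantons to W-algebra blocks,
 arXiv:1012.4468.
\bibitem[ILT]{ILT}
 N. Iorgov, O. Lisovyy and J. Teschner,
 Isomonodromic tau-functions from Liouville conformal blocks,
 Comm. Math. Phys. \textbf{336} (2015), 671--694.
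\bibitem[KLNY]{KLNY}
 S.-S. Kim, X. Li, S. Nawata and F. Yagi,
 Freezing and BPS jumping,
 JHEP (2024).
\bibitem[L]{L}
 B. Le Floch,
 Convergence of Nekrasov instanton sum for unitary quivers,
 arXiv:2606.31953.
\bibitem[MW]{MW}
 M. Mari\~no and N. Wyllard,
 A note on instanton counting for $N=2$ gauge theories with classical gauge
 groups,
 JHEP \textbf{05} (2004), 021.
\bibitem[NO]{NO}
 N. Nekrasov and A. Okounkov,
 Seiberg-Witten theory and random partitions,
 Progr. Math. \textbf{244} (2006), 525--596.
\bibitem[NS]{NS}
 N. Nekrasov and S. Shadchin,
 ABCD of instantons,
 Comm. Math. Phys. \textbf{252} (2004), 359--391.
\bibitem[NZ]{NZ}
 S. Nawata and R.-D. Zhu,
 Instanton counting and O-vertex,
 arXiv:2107.03656.
\bibitem[OR]{OR}
 C. M. Ormerod and E. M. Rains,
 A symmetric difference-differential Lax pair for Painlev\'e VI,
 J. Integrable Syst. \textbf{2} (2017).
\bibitem[S1]{S1}
 Y. Sasano,
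 Higher order Painlev\'e equations of type $D^{(1)}_l$,
 RIMS K\^oky\^uroku \textbf{1473} (2006), 143--163.
\bibitem[S2]{S2}
 Y. Sasano,
 Coupled Painlev\'e VI systems in dimension four with affine Weyl group
 symmetry of type $D_6^{(1)}$, II,
 arXiv:0704.2367.
\bibitem[Sk]{Sk}
 E. K. Sklyanin,
 Boundary conditions for integrable quantum systems,
 J. Phys. A \textbf{21} (1988), 2375--2389.
\end{thebibliography}
\end{document}
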